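# Cusp of the density of particles for an arbitrary stationary diffusivity: a sharp bound at all times and its converse

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Brownian motion whose diffusivity $D(t)$ is a general stationary process, with no Markov, renewal or two state assumption. Let $W(t)$ be the fraction of particles that have not moved up to time $t$. We prove that if $D\le D_+$, then at every time the density of displacements falls away from the origin with a slope of at least $|W'(t)|/D_+$. In higher dimensions this cusp becomes a divergence whose amplitude obeys the same bound. The constant is optimal. We then determine all the propagators that an ergodic diffusivity can produce at a given time. When the diffusivity depends on the trajectory, the divergence survives in dimensions $d\ge2$ with half the constant, which is optimal in the plane, while in $d=1$ the cusp can disappear. For two state systems we obtain the exact cusp at all times, and we recover the known short time tent with an explicit error bound and arbitrary correlations between waiting times.

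## I. INTRODUCTION

Tracers in glasses, colloidal suspensions and biological media often spread with a non-Gaussian probability density function (PDF) $P(x,t)$, even when their mean square displacement is linear in time [1,2]. Two features recur: exponential like tails and a sharp peak at the origin. A common description lets the diffusion coefficient fluctuate in time [3–5]. The tails have been explained by large deviation arguments [6,7]. The peak has been derived one model at a time.

Hidalgo-Soria, Barkai and Burov [8] considered a particle in one dimension that alternates between rest and diffusion. They assumed equilibrium initial conditions and independent waiting times whose PDFs are analytic at zero. They found that the occupation time is uniformly distributed at short times, so that $P(x,t)$ has a tent like cusp. For exponential waiting times, Laplace like profiles at intermediate times were obtained in [9,10]. For general independent waiting times, the occupation time law is known as a series or in Laplace space [11–14]. A central peak is also found in frozen diffusivity landscapes [15,16]. All these works specify the dynamics of the diffusivity.

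Here we show that the cusp follows from stationarity alone, at all times, and that its size is controlled by the decay of the immobile fraction. We also prove a converse, which gives the complete list of propagators compatible with ergodicity. To our knowledge neither statement has been obtained before.

Our tools are classical. The immobile fraction is the lineal path function of stochastic geometry, whose relation to chord lengths is standard [17,18]. Bounding a density by counting level crossings is the idea behind Rice's formula [19]. The search for all laws permitted by stationarity follows the program of Samorodnitsky and Shen [20], who carried it out for the location of the maximum.

Section I A introduces the model. Section I B treats a general diffusivity, and Section I C treats two state systems. In Section II we compare with super-statistics and discuss measurements, and Section III is a summary. The longer derivations are in the Appendixes.

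### A. The model

The position $x(t)\in\mathbb R^d$ follows

$$
\frac{dx}{dt}=\sqrt{2D(t)}\,\xi(t),\qquad x(0)=0, \tag{1}
$$

with $\xi$ a standard white noise. The diffusivity $D(s)\ge0$, $s\in\mathbb R$, is a measurable, strictly stationary process whose paths are bounded on bounded intervals. Stationarity is the general form of equilibrium initial conditions. Except in Section I B 3, $D$ is independent of $\xi$.

Let $A(t)=\int_0^tD(s)\,ds$ and $G(x,a)=(4\pi a)^{-d/2}e^{-|x|^2/4a}$. Conditioning on $D$ gives

$$
P(x,t)=W(t)\delta(x)+P_c(x,t),\qquad P_c(x,t)=\big\langle G(x,A(t));\,A(t)>0\big\rangle . \tag{2}
$$

Here $W(t)=\Pr(A(t)=0)$ is the immobile fraction, and $\langle\,\cdot\,;E\rangle$ is the average restricted to an event $E$.

A *pause* is a maximal interval $[u,v]$, of length $L=v-u>0$, on which $A$ is constant. Half infinite pauses have probability zero, since their end point would have a translation invariant finite law. Hence all pauses are finite, except on the event that the particle never moves, whose probability we call $W_\infty$.

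For a function $h\ge0$ of the trajectory seen from a pause, let $\mathcal R[h]$ be the mean sum of $h$ over the pauses that begin in a unit time interval. If $h=h_s$ also depends on a time $s$, Campbell's formula [21] states that

$$
\Big\langle\sum_{\text{pauses}}h_u\Big\rangle=\Big\langle\sum_{\text{pauses}}h_v\Big\rangle=\mathcal R\Big[\int h_s\,ds\Big]. \tag{3}
$$

In particular $W(t)=W_\infty+\mathcal R[\max(L-t,0)]$. Thus $W$ is convex, and its left derivative gives the rate of long pauses,

$$
n(t):=\mathcal R[\mathbb 1_{L\ge t}]=-W'(t). \tag{4}
$$

This rate is finite and left continuous for $t>0$.

To treat all dimensions together, put $K(x,a)=G(0,a)-G(x,a)$ for $d=1$, and $K=G$ for $d\ge2$. We measure the peak by

$$
S(x,t)=\big\langle K(x,A(t));\,A(t)>0\big\rangle=
\begin{cases}P_c(0,t)-P_c(x,t),&d=1,\\ P_c(x,t),&d\ge2.\end{cases} \tag{5}
$$

The reference singularities are

$$
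g_1=|x|,\qquad g_2=\frac1\pi\ln\frac1{|x|},\qquad g_d=\frac{\Gamma(d/2-1)}{2\pi^{d/2}|x|^{d-2}}\quad(d\ge3).
$$

They are normalized so that, for every fixed $\alpha>0$ (Appendix A),

$$
\int_0^\alpha K(x,a)\,da\sim\tfrac12g_d(x),\qquad x\to0 . \tag{6}
$$

The *cusp amplitude* is $\kappa(t)=\liminf_{x\to0}S(x,t)/g_d(x)$, which may be infinite. In $d=1$ it is the slope of the tent. Whenever we give an equality for $\kappa$, the limit exists.

### B. The general case: Arbitrary stationary diffusivity

#### 1. The cusp at arbitrary times

Fix $t>0$, and consider two ways in which the window $[0,t]$ can meet a pause with $L\ge t$.

- *Exit:* the pause ends at $v=t-w$, with $0<w<t/2$. Then $u<0$, and the particle moves only during $[v,v+w]$.
- *Entry:* the pause begins at $u=w$, with $0<w<t/2$. Then $v>t$, and the particle moves only during $[u-w,u]$.

In both cases $A(t)>0$, because pauses are maximal. The pause covers more than half of the window, so at most one pause can qualify, and it cannot qualify in both ways. Equation (3) therefore gives, for every function $\varphi\ge0$,

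$$
\big\langle\varphi(Z(t));A(t)>0\big\rangle\ge
\mathcal R\Big[\mathbb 1_{L\ge t}\int_0^{t/2}\!\big\{\varphi\big(Z(v+w)-Z(v)\big)+\varphi\big(Z(u)-Z(u-w)\big)\big\}dw\Big], \tag{7}
$$

where $Z$ is either $A$ or $x$.

Let $D_{\rm out}=\lim_{\delta\to0}\operatorname{ess\,sup}_{[v,v+\delta]}D$ be the diffusivity just after the pause. Define $D_{\rm in}$ in the same way just before it. Both are finite.

Take $Z=A$ and $\varphi=K(x,\cdot)$ in Eq. (7). For any $D'>D_{\rm out}$ there is $\delta<t/2$ such that $D\le D'$ almost everywhere on $[v,v+\delta]$. On this interval $dw\ge dA/D'$, so

$$
\int_0^{t/2}K\big(x,A(v+w)-A(v)\big)\,dw\ge\frac1{D'}\int_0^{\alpha}K(x,a)\,da,\qquad \alpha=A(v+\delta)-A(v)>0 .
$$

By Eq. (6), the lower limit of the left side divided by $g_d(x)$ is at least $1/(2D_{\rm out})$. The entry term is treated identically. Fatou's lemma now yields the first main result.

**Result 1.** *For every stationary diffusivity, every dimension and every $t>0$,*

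$$
\kappa(t)\ge\frac12\,\mathcal R\Big[\mathbb 1_{L\ge t}\Big(\frac1{D_{\rm in}}+\frac1{D_{\rm out}}\Big)\Big]. \tag{8}
$$

*In particular, if $D\le D_+$,*

$$
\boxed{\;\kappa(t)\ge-\frac{W'(t)}{D_+}\;} \tag{9}
$$

If $D$ is ergodic and $0<W(t)<1$, then $W_\infty=0$, so pauses longer than $t$ occur at a positive rate. Equation (8) then gives $\kappa(t)>0$, even for unbounded $D$. The Gaussian behavior at long times, which concerns the scale $x\sim\sqrt t$, does not remove this singularity. If $D$ leaves zero continuously after the long pauses, then $D_{\rm out}=0$ and the peak is sharper than any tent.

For $D\le D_+$ there are also bounds that involve no limit. In this case $A(v+w)-A(v)\le D_+w$, and similarly for the entry. For decreasing $\varphi$, the right side of Eq. (7) is then at least $2n(t)\int_0^{t/2}\varphi(D_+w)\,dw$.

In $d=1$ the kernel $K$ decreases in $a$, and

$$
\int_0^\alpha K\,da=\sqrt{\alpha/\pi}\,\big(1-e^{-x^2/4\alpha}\big)+\tfrac12|x|\operatorname{erfc}\big(|x|/\sqrt{4\alpha}\big).
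$$

Hence, for all $x$ and $t$,

$$
P_c(0,t)-P_c(x,t)\ge\frac{n(t)}{D_+}\,|x|\,\operatorname{erfc}\Big(\frac{|x|}{\sqrt{2D_+t}}\Big). \tag{10}
$$

In any dimension, the choice $\varphi(a)=e^{-q^2a}$ bounds the intermediate scattering function $\hat P(q,t)=\langle e^{iq\cdot x(t)}\rangle$:

$$
\hat P(q,t)\ge W(t)+\frac{2n(t)}{D_+q^2}\big(1-e^{-D_+q^2t/2}\big). \tag{11}
$$

#### 2. Propagators compatible with ergodicity

Does ergodicity impose anything else on $P(x,t)$? Since $\hat P(q,t)=\langle e^{-q^2A(t)}\rangle$, the propagator at time $t$ and the law of $A(t)$ determine each other. It is therefore enough to describe the possible laws of $A(t)$. Point masses are produced by a constant $D$. For all other laws we have the second main result, proved in Appendix B.

**Result 2.** *Fix $t>0$. Let $\mu$ be a probability law on $[0,\infty)$ that is not a point mass. Let $I$ be the smallest interval with $\mu(I)=1$, so that an end point belongs to $I$ exactly when it is an atom of $\mu$. The following are equivalent.*

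1. *$\mu$ is the law of $A(t)$ for some ergodic diffusivity.*
2. *For each compact interval $J\subset I$ there is $c_J>0$ such that $\mu(da)\ge c_J\,da$ on $J$.*
3. *$\mu$ is the law of $A(t)$ for some mixing, piecewise constant diffusivity.*

*If these conditions hold and $\mu$ is carried by $[0,D_+t]$, the diffusivity in (3) can be chosen to take only the values $0$ and $D_+$, with a finite switching rate.*

An atom at $a=0$ thus forces a density bounded below next to it, and this is the cusp. Without the atom, the density may vanish arbitrarily fast. For example, a density proportional to $e^{-\mathrm{const}/a}$ on $(0,D_+t)$ is allowed, and it gives a smooth propagator.

The last statement has a further consequence. The propagator at a single time cannot distinguish any bounded, ergodic diffusing diffusivity with fluctuating $A(t)$ from a suitable two state process.

#### 3. Diffusivity that depends on the trajectory

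When traps are fixed in space, $D$ is correlated with the noise and Eq. (2) fails. We now allow $D$ to depend on the past in any way, with Eq. (1) read in the Itô sense. We assume only that $0\le D\le D_+$, and that $D$ and the increments of $x(s)$, $s\in\mathbb R$, are jointly stationary. An example is binding at position dependent rates in a statistically homogeneous frozen medium, started from equilibrium and averaged over the medium.

Equations (4) and (7) remain valid. A density need not exist, so for $d\ge2$ we use the averaged amplitude

$$
\tilde\kappa(t)=\liminf_{r\to0}\frac{\Pr(0<|x(t)|\le r)}{\int_{|x|\le r}g_d(x)\,dx}.
$$

**Result 3.** *For $d\ge2$ and every $t>0$,*

$$
\tilde\kappa(t)\ge-\frac{W'(t)}{2D_+}. \tag{12}
$$

*If the motion is reversible, meaning that the processes $x(-s)$ and $x(s)$ have the same law, then $\tilde\kappa(t)\ge-W'(t)/D_+$. For $d=2$ there is an ergodic example with $W'(t)<0$ and equality in Eq. (12). For $d=1$ there is an ergodic example with $W'(t)<0$ and no cusp.*

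The proof is in Appendix C. The factor of two has a simple origin. A particle that leaves a pause always starts a fresh Brownian path, but the path that enters a pause can be biased by the rule that stops it.

### C. Two state systems

We return to $D$ independent of the noise. Let $D$ switch between $0$ and $D_+$, with a finite mean number $\lambda>0$ of pauses per unit time. The waiting times may be correlated in any way.

Let $\lambda F_+(b)$ and $\lambda F_-(b)$ be the rates of mobile periods and of pauses, respectively, that last at most $b$. Then $F_\pm(b)\to0$ as $b\to0$. Let $p_+$ and $p_-$ be the probabilities of the mobile and the immobile state, and let $T=A(t)/D_+$ be the occupation time. The results of this section are derived in Appendix D.

#### 1. Short time regime

The approximation found in [8] is

$$
P_0(x,t)=(p_+-\lambda t)\,G(x,D_+t)+(p_--\lambda t)\,\delta(x)+2\lambda\int_0^tG(x,D_+b)\,db . \tag{13}
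$$

Its last term comes from a uniform density of $T$. For every process of this section and every $t$,

$$
\int|P-P_0|\,dx\le4\varepsilon(t),\qquad \varepsilon(t)=\lambda\int_0^t[F_+(b)+F_-(b)]\,db . \tag{14}
$$

Since $\varepsilon(t)=o(t)$, the error is negligible at short times compared with the weight $2\lambda t$ of the tent. Neither independence nor analyticity is needed. For the law of $T$ itself, the corresponding error lies between $2\varepsilon$ and $4\varepsilon$.

#### 2. The exact cusp

Let $Q_t(b)=\Pr(D(0)=D(t)=0,\ 0<T\le b)$. This is the probability of a short displacement between two different pauses.

**Result 4.** *For every $t>0$, as $b\to0$,*

$$
\Pr(0<T\le b)=2n(t)\,b+Q_t(b)+o(b),\qquad Q_t(b)\le\lambda tF_+(b). \tag{15}
$$

*If $Q_t(b)/b$ has a finite limit $\eta(t)$, then in every dimension*

$$
\kappa(t)=\frac{n(t)+\eta(t)/2}{D_+}. \tag{16}
$$

*In particular, if $F_+(b)=o(b)$, then Eq. (9) is an equality at all times, whatever the correlations.*

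The bound (9) is therefore optimal even when the whole function $W$ is prescribed. Let $W$ be convex and nonincreasing, with $W(0)<1$, $W(\infty)=0$ and a finite initial slope $-\lambda<0$. Take independent pauses with $\Pr(L\ge t)=-W'(t)/\lambda$, separated by mobile periods of fixed length $[1-W(0)]/\lambda$. This process has immobile fraction $W$ and attains Eq. (9) for every $t$.

#### 3. Independent waiting times

For the renewal model of [8], $\lambda=1/(\langle\tau\rangle_++\langle\tau\rangle_-)$, where $\langle\tau\rangle_\pm$ are the mean waiting times. Let $\Psi(t)$ be the probability that a pause lasts at least $t$, and put $\Lambda(t)=\int_0^t\Psi(s)\Psi(t-s)\,ds$. Then $n=\lambda\Psi$ and

$$
Q_t(b)=\lambda F_+(b)\,[\Lambda(t)+o(1)] . \tag{17}
$$

If $F_+(b)/b$ tends to a finite value $\psi_+(0)$, Eq. (16) becomes

$$
\kappa(t)=\frac{\Psi(t)+\tfrac12\psi_+(0)\Lambda(t)}{D_+(\langle\tau\rangle_++\langle\tau\rangle_-)} . \tag{18}
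$$

The slope $\lambda/D_+$ found in [8] is the $t\to0$ limit of this formula. For exponential waiting times,

$$
\kappa(t)=\frac{\lambda}{D_+}\,e^{-t/\langle\tau\rangle_-}\Big(1+\frac{t}{2\langle\tau\rangle_+}\Big).
$$

This agrees with the Bessel function solution of [8] and with the intermediate time Laplace law of [10].

A finite mean waiting time is not enough for a finite slope. Suppose that $F_+(b)\sim cb^\gamma$ with $c>0$ and $0<\gamma<1$, and that $\Lambda(t)>0$. Put $C=\lambda c\Lambda(t)D_+^{-\gamma}$ and $k_\gamma=\gamma|\Gamma(\tfrac12-\gamma)|/(4^\gamma\sqrt\pi)$. In $d=1$, Eqs. (15), (17) and (A1) give, as $x\to0$,

$$
\begin{aligned}
P_c(0,t)-P_c(x,t)&\sim Ck_\gamma|x|^{2\gamma-1}, &&\gamma>1/2,\\
P_c(x,t)&\sim C(4\pi)^{-1/2}\ln(1/|x|), &&\gamma=1/2,\\
P_c(x,t)&\sim Ck_\gamma|x|^{2\gamma-1}, &&\gamma<1/2 .
\end{aligned}\tag{19}
$$

One of the examples simulated in [8] has gamma distributed waiting times of shape $1/2$. Its exact density therefore diverges logarithmically at the origin for every $t>0$. At short times this extra peak carries little weight, and Eq. (14) explains why the tent still fits the histogram.

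## II. DISCUSSION

### A. Super-statistics

In the super-statistical approach each particle keeps a random, frozen diffusivity [4]. Such a process is stationary but not ergodic, and it can produce every law of $A(t)$. Result 2 says exactly which of these propagators survive once ergodicity is required.

The sum of a delta peak and one Gaussian does not survive at any time, nor does any finite mixture of two or more Gaussians. The exponential law does satisfy condition (2). The Laplace propagator can therefore be produced exactly, at any one prescribed time, by a mixing diffusivity.

### B. Comparison with experimental data

Equations (9)–(11) involve only the propagator, the weight of its delta peak and the largest diffusivity. They can be tested without identifying individual switching events. In the plane they also constrain the mechanism. Suppose that the motion obeys Eq. (1) with stationary statistics and $D\le D_+$. Then a logarithmic amplitude below $|W'|/D_+$ implies both that the diffusivity depends on the trajectory and that the motion is irreversible.

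If the slow state has $D_->0$, apply the results for independent $D$ to $D-D_-$. The propagator is then convolved with $G(x,D_-t)$, which rounds the cusp on the scale $\sqrt{D_-t}$. Equation (11) still holds for $e^{D_-q^2t}\hat P(q,t)$, with $D_+$ replaced by $D_+-D_-$. Here $W(t)$ is the probability of staying at $D_-$ throughout the window.

## III. CONCLUSIONS

The cusp found in [8] at short times for a renewal model is present at all times for every stationary diffusivity whose immobile fraction decays. Its amplitude is at least $|W'(t)|/D_+$. Two state systems without short mobile periods attain this value, regardless of correlations. At a fixed time, the only constraint that ergodicity places on the propagator is a local lower bound on the density of the integrated diffusivity. In $d\ge2$ the central peak also survives arbitrary dependence of the diffusivity on the trajectory.

Two questions remain open. We have not characterized the propagators that can occur jointly at several times. We also do not know the optimal constant in Eq. (12) for $d\ge3$.

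## Appendix A: Small $x$ behavior of Gaussian mixtures

Let $m$ be a finite measure on $(0,\infty)$, and put $M(a)=m((0,a])$. Assume that $M(a)/a^\gamma\to C<\infty$ as $a\to0$, with $0<\gamma\le1$. Take $H=G$ if $\gamma\le d/2$, and $H=K$ if $d=1$ and $\gamma>1/2$. We show that, as $x\to0$,

$$
\int H(x,a)\,m(da)=[C+o(1)]\times
\begin{cases}
\dfrac{\gamma\,|\Gamma(d/2-\gamma)|}{4^\gamma\pi^{d/2}}\,|x|^{2\gamma-d},&\gamma\ne d/2,\\[2mm]
d\,(4\pi)^{-d/2}\ln(1/|x|),&\gamma=d/2 .
\end{cases}\tag{A1}
$$

Write $H(x,|x|^2y)=|x|^{-d}h(y)$. Integration by parts gives

$$
\int H\,dm=-|x|^{-d}\int_0^\infty M(|x|^2y)\,h'(y)\,dy .
$$

The boundary terms vanish, and $M(a)\le C'a^\gamma$ for all $a$, with some constant $C'$.

For $\gamma\neq d/2$, the function $y^\gamma h'(y)$ is integrable. By dominated convergence, the integral divided by $|x|^{2\gamma-d}$ tends to $C\gamma\int_0^\infty y^{\gamma-1}h(y)\,dy$. The substitution $y\to1/(4y)$ evaluates this and gives the first line of Eq. (A1).

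For $\gamma=d/2$, the range $y\le1$ contributes a bounded amount. For $y\ge1$ we have $-h'(y)=\frac d2(4\pi)^{-d/2}y^{-d/2-1}[1+O(1/y)]$. Up to bounded terms, the integral is thus

$$
\frac d2(4\pi)^{-d/2}\int_{|x|^2}^\infty M(a)\,a^{-d/2-1}\,da ,
$$

which gives the second line.

For $\gamma=1$, Eq. (A1) reads $\int K\,dm=[C+o(1)]\,g_d/2$ in every dimension. Equation (6) is a special case.

## Appendix B: Deduction of the criterion for ergodic propagators

Set $t=1$, and let $Y(s)=A(s+1)-A(s)$ be the integral of $D$ over a sliding window. This process is stationary and has the law of $A(1)$. Mixing implies ergodicity, so (3) implies (1).

### 1. Necessity: (1) implies (2)

Let $J=[a_1,a_2]\subset I$. Both $\{Y\le a_1\}$ and $\{Y\ge a_2\}$ have positive probability. By ergodicity, $Y$ visits both sets almost surely. We can therefore choose $\ell$ and $M$ such that the following event has probability $p>0$: $Y$ visits both sets during $[0,\ell]$, and $D\le M$ on $[0,\ell+1]$.

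On this event $Y$ covers $J$ at a speed of at most $M$. It thus spends a time of at least $|E|/M$ in each Borel set $E\subset J$, where $|E|$ is the Lebesgue measure. Averaging gives $\ell\mu(E)\ge p|E|/M$, which is (2).

### 2. Sufficiency: (2) implies (3)

Choose the unit of diffusivity so that $I\cap(0,1)$ contains an interval $J_1=[m,m+2\epsilon]$ with $\epsilon>0$. If $\mu$ is carried by $[0,D_+]$, take $D_+$ as the unit.

Choose compact intervals $J_1\subset J_2\subset\cdots$ with union $I$, and set $J_0=\emptyset$. By (2) there are constants $1\ge c_1\ge c_2\ge\cdots>0$ such that $\mu(da)\ge c_j\,da$ on $J_j$. Put $\omega=c_j$ on $J_j\setminus J_{j-1}$, and define

$$
\bar\omega=\int\omega\,d\mu,\qquad \rho(dy)=\omega(y)\mu(dy)/\bar\omega .
$$

The law $\rho$ has the same null sets as $\mu$. It satisfies $\rho\le\mu/\bar\omega$ and $\rho(I\setminus J_{j-1})\le c_j/\bar\omega$ for all $j\ge1$.

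*Cells and cycles.* A cell of level $y$ is the following diffusivity profile on $0\le\theta<1$:

$$
D_y(\theta)=
\begin{cases}
\mathbb 1_{\theta<y},&y\le1,\\
1+\max(1,y-1)\,\mathbb 1_{\theta\ge2-y},&y>1 .
\end{cases}
$$

Its integral is $y$.

Draw $y$ from $\rho$, $z$ uniformly from $[m+\epsilon,m+2\epsilon]$, and $\zeta$ uniformly from $[0,\epsilon]$, all independently. A cycle consists of $k+1$ cells of level $y$, one cell of level $z$, a rest of length $\zeta$, and another cell of level $z$. The law of the integer $k\ge0$, given $y$, is fixed below. We concatenate independent cycles.

*Time spent at each level.* We record the time that $Y(s)$ spends at each value while $s$ runs through one cycle. There are three kinds of contribution.

(i) In the first $k$ cells $Y=y$. They contribute $k\delta_y$.

(ii) There are two passages between cells of different levels: from $y$ to $z$, and from $z$ to the level $y'$ of the next cycle. In such a passage, the derivative of $Y$ is the difference of the two profiles. This difference has a fixed sign and modulus at least $1$ on a single interval, and it vanishes elsewhere. The first passage therefore contributes at most $\delta_y+\delta_z$ plus Lebesgue measure between $y$ and $z$. The second obeys the same bound with $y'$ in place of $y$.

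(iii) When the window starts at a distance $\theta\in[0,1+\zeta]$ from the beginning of the first $z$ cell,

$$
Y=\max(z-\theta,0)+\min\{z,\max(\theta-\zeta,0)\}.
$$

This contributes $(z-\zeta)\delta_{z-\zeta}+(1-z)\delta_z$ plus twice Lebesgue measure on $[z-\zeta,z]$.

Let $\nu$ be the mean contribution of (ii) and (iii). It does not depend on the law of $k$. We claim that $\nu\le C\mu$ for some finite $C$.

- The averages of $\delta_y$ and $\delta_{y'}$ equal $\rho\le\mu/\bar\omega$.
- The averages of $\delta_z$ and of the terms in (iii) have bounded densities on $J_1$, where $\mu(da)\ge c_1da$.
- Since $z\in J_1$, a point of $J_j\setminus J_{j-1}$ can lie between $y$ and $z$ only if $y\notin J_{j-1}$. This has probability at most $c_j/\bar\omega$. The average of each Lebesgue term in (ii) is therefore at most $\mu/\bar\omega$.

This proves the claim.

The measure $C\mu-\nu$ is nonnegative and has a density $f$ with respect to $\rho$. Given $y$, let $k$ be Poisson with mean $f(y)$. Then (i) contributes $C\mu-\nu$ on average. The total mean contribution of a cycle is exactly $C\mu$, and the mean cycle length is $C$.

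*The stationary process.* The cycle length $k+3+\zeta$ has a finite mean and, because of $\zeta$, a density. We use two standard facts about a regenerative process with such cycles [22]:

- It has a stationary version, whose averages equal mean integrals over one cycle divided by the mean cycle length.
- From any initial delay, the shifted process converges in total variation to this version.

By the first fact, $Y$ has law $C\mu/C=\mu$. The second fact, applied conditionally on the past, shows that $D$ is mixing.

If $\mu$ is carried by $[0,1]$, all cells take only the values $0$ and $1$, with at most two switches each. This completes the proof of Result 2.

## Appendix C: Deduction of the results for a trajectory dependent diffusivity

### 1. The lower bounds

We may assume $n(t)>0$. Use Eq. (7) with $Z=x$ and $\varphi(x)=\mathbb 1_{0<|x|\le r}$.

At most one pause with $L\ge t$ ends in $(0,t]$. Let $E$ be the event that one does, and let $v$ be its end. By Eq. (3), $\Pr(E)=n(t)\,t$, and the exit term of Eq. (7) equals

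$$
n(t)\,\Big\langle\int_0^{t/2}\varphi\big(x(v+w)-x(v)\big)\,dw\;\Big|\;E\Big\rangle . \tag{C1}
$$

All averages in this subsection are conditional on $E$.

The time $v$ is a stopping time of the right continuous filtration. After it, the components of $x$ are orthogonal continuous martingales with the same quadratic variation. By the time change theorems of Dambis–Dubins–Schwarz and Knight [23],

$$
x(v+w)-x(v)=B\big(A(v+w)-A(v)\big),
$$

where $B$ is a Brownian motion of unit diffusivity, possibly on an enlarged probability space. Since $dw\ge dA/D_+$, the integral in Eq. (C1) is at least $D_+^{-1}\int_0^\alpha\varphi(B(a))\,da$. Here $\alpha=A(v+t/2)-A(v)$ is positive, but it may depend on $B$.

Fix $\epsilon>0$ and put $V=\int_0^\epsilon\varphi(B(a))\,da$. Equation (6) gives $\langle V\rangle\sim\frac12\int_{|x|\le r}g_d\,dx$ as $r\to0$. A ball has the largest Gaussian weight when it is centered, so the Markov property gives $\langle V^2\rangle\le2\langle V\rangle^2$. By the Cauchy–Schwarz inequality,

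$$
\langle V;\alpha\ge\epsilon\rangle\ge\langle V\rangle\Big(1-\sqrt{2\Pr(\alpha<\epsilon)}\Big).
$$

Letting $r\to0$ and then $\epsilon\to0$ proves Eq. (12).

Time reversal exchanges the entry and exit terms of Eq. (7). For reversible motion they are therefore equal, and the bound doubles.

### 2. The examples

Let the particle diffuse with $D_+=1$ until it is at distance $1$ from its last resting place, and then rest for a fixed time $L>t$. The cycles are independent and have a finite mean length $1/\lambda$. Their stationary version is ergodic and has $n(t)=\lambda$.

Let $U(y)$ be the mean time density at $y$ for a particle started at the center of the unit ball and stopped on its boundary. Thus $U=(1-|y|)/2$ for $d=1$, and $U=(2\pi)^{-1}\ln(1/|y|)$ for $d=2$.

A window that contains a whole mobile period has displacement of modulus $1$. Since $L>t$, only three types of window give small nonzero displacements:

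- (a) it starts in a pause and ends in the next mobile period;
- (b) it starts in a mobile period and ends in the next pause;
- (c) it lies within one mobile period.

*The case $d=2$.* We bound each contribution to $\Pr(0<|x(t)|\le r)$. Type (a) gives at most $\lambda\int_{|x|\le r}U\,dx=\frac\lambda2\int_{|x|\le r}g_2\,dx$. Type (b) must start within $r$ of the boundary, so it gives at most $\lambda\int_{1-r\le|y|\le1}U\,dy=O(r^2)$. Type (c) gives at most $\int_{|x|\le r}G(x,t)\,dx=O(r^2)$. The last two are negligible, and Eq. (12) is an equality.

*The case $d=1$.* Let $G^*_w(y,y')$ be the heat kernel on $(-1,1)$ with absorbing ends, extended by zero. The three densities near $x=0$ are as follows.

Type (a) gives $\lambda U(x)-\lambda\int_t^\infty G_w^*(0,x)\,dw$. The integral is smooth and even near $0$, so this equals a constant $-\lambda|x|/2+O(x^2)$.

Type (b) starts at distance $|x|$ from an end, where $U=|x|/2$. It reaches that end within time $t$ with probability $1-o(1)$. Its density is $\lambda|x|/2+o(|x|)$.

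Type (c) gives $\lambda\int U(y)\,G_t^*(y,y+x)\,dy$. The kernel is uniformly Lipschitz in its second argument and smooth inside the interval. This density is thus differentiable at $x=0$, and it is even, so it has no term linear in $|x|$.

The linear terms of (a) and (b) cancel, and there is no cusp.

## Appendix D: Deduction of the occupation time statistics for two state systems

### 1. The short time error

Let $N$ be the number of switches in $(0,t)$, so that $\langle N\rangle=2\lambda t$. Put $\varepsilon_\pm=\lambda\int_0^tF_\pm(b)\,db$. By Campbell's formula, the probability of remaining in the state $\pm$ throughout the window is

$$
p_\pm-\lambda\int_0^t[1-F_\pm(b)]\,db=p_\pm-\lambda t+\varepsilon_\pm .
$$

Hence $\Pr(N\ge1)=2\lambda t-\varepsilon$, and

$$
\Pr(N\ge2)\le\langle N\rangle-\Pr(N\ge1)=\varepsilon .
$$

A single switch at time $s$ gives $T=s$ or $T=t-s$, according to its direction, and each direction has rate $\lambda$. On $\{N=1\}$, the law of $T$ therefore has a density of at most $2\lambda$. Its missing mass is $2\lambda t-\Pr(N=1)=\varepsilon+\Pr(N\ge2)\le2\varepsilon$.

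Now compare the law of $T$ with the measure behind Eq. (13), which has atoms $p_\pm-\lambda t$ and the uniform density $2\lambda$. The cases $N=0$, $N=1$ and $N\ge2$ contribute at most $\varepsilon$, $2\varepsilon$ and $\varepsilon$ to the total variation norm of the difference. Mixing with Gaussians cannot increase this norm, which proves Eq. (14).

For the lower bound on the error in the law of $T$, note that the atoms differ by exactly $\varepsilon$ in total. Both measures have total mass $1$, so the norm is at least $2\varepsilon$.

### 2. The exact cusp

Let $b<t/2$. Let $E$ be the event that $0<T\le b$ and that the particle is mobile at time $0$ or at time $t$. Then $\Pr(0<T\le b)=\Pr(E)+Q_t(b)$.

Suppose first that $E$ occurs and the window contains no complete mobile period. Then a single pause overlaps the window by at least $t-b$ without covering it. This requires $L\ge t-b$, and for each such pause the admissible positions have measure at most $2b$. The probability is at most $2b\,n(t-b)$.

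Suppose next that the window contains a complete mobile period and that the particle is mobile at time $t$. Then a mobile period begins in $[t-b,t]$, and the preceding mobile period lasted at most $b$. This has probability at most $\lambda bF_+(b)$. The same bound holds when the particle is mobile at time $0$.

Conversely, the entry and exit windows of Section I B 1 with $w\le b$ belong to $E$ whenever the adjacent mobile period is longer than $b$. Altogether,

$$
2b\,[n(t)-\lambda F_+(b)]\le\Pr(E)\le2b\,[n(t-b)+\lambda F_+(b)] .
$$

Since $n$ is left continuous, $\Pr(E)=2n(t)b+o(b)$.

The event defining $Q_t(b)$ requires a mobile period of length at most $b$ to begin in the window. Hence $Q_t(b)\le\lambda tF_+(b)$, which completes Eq. (15). Equation (16) follows from Eq. (A1) with $\gamma=1$ and $C=(2n+\eta)/D_+$.

### 3. Independent waiting times

Consider the windows counted by $Q_t(b)$ that contain exactly one mobile period, of length $\tau$. The initial pause ends at time $s$ with density $\lambda\Psi(s)$, and the following pause must last at least $t-s-\tau$. These windows contribute

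$$
\lambda\int_{(0,b]}\Lambda(t-\tau)\,dF_+(\tau).
$$

All other windows counted by $Q_t(b)$ contain two successive mobile periods of length at most $b$. They contribute at most $\lambda tF_+(b)^2$. The function $\Lambda$ is a convolution of bounded functions, hence continuous, and Eq. (17) follows.
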